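\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\claim}[1]{\medskip\noindent\textbf{Claim #1.}}
\newcommand{\claimproof}[1]{\smallskip\noindent\emph{Proof of Claim #1.}}
\newcommand{\claimend}{\hfill{\tiny$\blacksquare$}\medskip}

\title{A $2$-factor of pentagons can be connected\\ by a single further $2$-factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The M\'a\v{c}ajov\'a--\v{S}koviera Conjecture (2005) states that every bridgeless cubic graph admits two perfect matchings whose intersection contains no odd edge-cut. It follows from the Berge--Fulkerson and the Fan--Raspaud conjectures, and it is the next statement above the $S_4$-Theorem of Kardo\v{s}, M\'a\v{c}ajov\'a and Zerafa. We prove it for every bridgeless cubic graph having a $2$-factor $F$ which meets all $3$-edge-cuts and whose circuits, with at most one exception, have length at most five. One of the two matchings can be taken to be the complement of $F$. If the short circuits are pentagons and $G/F$ is $4$-edge-connected, the intersection can be made to contain no edge-cut at all: a second $2$-factor has connected union with $F$. These classes contain snarks of arbitrarily large oddness. The full conjecture is not proved here. We show that it is equivalent to the case in which all odd circuits of $F$ are pentagons and the even circuits are unrestricted.
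\end{abstract}

\section{Introduction}

Two perfect matchings of a cubic graph which is not $3$-edge-colourable always intersect, and several well-known conjectures describe how harmless such intersections can be made. The strongest is the following.

\begin{conjecture}[Berge--Fulkerson \cite{Fulkerson}]
Every bridgeless cubic graph has six perfect matchings which together cover each edge exactly twice.
\end{conjecture}

Any three of these six matchings would verify the next statement.

\begin{conjecture}[Fan--Raspaud \cite{FanRaspaud}]
Every bridgeless cubic graph has three perfect matchings with no common edge.
\end{conjecture}

A perfect matching meets every odd edge-cut. Hence any two of these three would in turn verify the conjecture with which this paper is concerned.

\begin{conjecture}[M\'a\v{c}ajov\'a--\v{S}koviera \cite{MS05}]\label{conj:MS}
Every bridgeless cubic graph has two perfect matchings whose intersection contains no odd edge-cut.
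\end{conjecture}

Equivalently, five lines of the Fano plane suffice to colour any bridgeless cubic graph; six lines are known to be enough \cite{MS05}. Conjecture~\ref{conj:MS} was proved for graphs of oddness two by Kaiser and Raspaud \cite{KR}, and for traceable graphs by Fouquet and Vanherpe \cite{FV}. The Fan--Raspaud Conjecture is known for oddness two \cite{MS14} and, by a recent result of Zerafa, for claw-free graphs \cite{Zerafa}.

For general graphs, progress has come from a weaker conjecture of Mazzuoccolo \cite{Mazzuoccolo}, the $S_4$-Conjecture. Kardo\v{s}, M\'a\v{c}ajov\'a and Zerafa \cite{KMZ} settled it by showing that any collection of disjoint odd circuits in a bridgeless cubic graph is met by a single perfect matching. They later extended this to circuits of any parity in $3$-connected graphs other than Klee-graphs \cite{KMZ2}. Applied to a $2$-factor $F$, the theorem of \cite{KMZ} gives a second $2$-factor which leaves every odd circuit of $F$. This excludes the odd edge-cuts surrounding \emph{one} circuit. Conjecture~\ref{conj:MS} asks for the same around \emph{every union} of circuits, and there are exponentially many such cuts, crossing one another. We handle all of them when the circuits are short.

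\begin{theorem}\label{thm:connected}
Let $F$ be a $2$-factor of a cubic graph $G$, and let $N=E(G)\setminus E(F)$. Suppose that $G/F$ is $4$-edge-connected and that all circuits of $F$, with at most one exception, have length five. Then $G$ has a perfect matching $M$ such that $G-(M\cap N)$ is connected. Moreover, $M$ can be chosen to contain, or to avoid, any given edge of $N$.
\end{theorem}

In other words, the union of $F$ and the $2$-factor $G-M$ is connected.

\begin{theorem}\label{thm:odd}
Let $F$ be a $2$-factor of a bridgeless cubic graph $G$, and let $N=E(G)\setminus E(F)$. Suppose that $N$ contains no $3$-edge-cut and that all circuits of $F$, with at most one exception, have length at most five. Then $G$ has a perfect matching $M$ such that $M\cap N$ contains no odd edge-cut. Moreover, $M$ can be chosen to contain, or to avoid, any given edge of $N$.
\end{theorem}

Nothing is assumed about the number of odd circuits, and Proposition~\ref{prop:examples} gives examples of arbitrarily large oddness. The condition on $3$-edge-cuts cannot be dropped. Indeed, let $F$ consist of the ten triangles obtained by expanding all vertices of the Petersen graph. A suitable $M$ would then give a $2$-factor of the Petersen graph with only even circuits.

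These theorems fall short of Conjecture~\ref{conj:MS}, which remains open. Proposition~\ref{prop:equiv} locates what is missing: it would suffice to extend Theorem~\ref{thm:odd} to even circuits of arbitrary length.

Our proof builds on several earlier ideas. We contract the circuits of $F$ and remember the cyclic order of their edges, as in the balanced joins of Kaiser and Raspaud \cite{KR}. We use induction with a prescribed edge, together with Voorhoeve's reduction \cite{Voorhoeve}, as in \cite{KMZ}. The new ingredient is a non-local reduction, which removes a whole path of pentagons and attaches all of them at once to the part of the graph that is already connected. The path is found by an extremal argument in the tradition of non-separating paths and circuits \cite{Mader,TT}.

\subsection{Important definitions and notation}

Graphs are finite and may have loops and parallel edges. An edge consists of two \emph{half-edges}. A \emph{circuit} is a connected $2$-regular subgraph. For $S\subseteq V(G)$, let $\partial S$ be the set of edges with exactly one end in $S$, and let $d(S)=|\partial S|$. The sets $\partial S$ are the \emph{edge-cuts}, and an edge-cut is \emph{odd} if its size is odd. We say that $S$ \emph{spans} the edges having both ends in $S$. We use the standard inequalities
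\[
d(S\cap T)+d(S\cup T)\le d(S)+d(T),\qquad d(S\setminus T)+d(T\setminus S)\le d(S)+d(T).
\]
If all degrees are odd, then $d(S)\equiv |S| \pmod 2$. Thus a set $X$ of edges of a cubic graph $G$ contains no odd edge-cut if and only if every component of $G-X$ has even order.

The graph $G/F$ is obtained by contracting each circuit of the $2$-factor $F$ to a vertex. A graph with one vertex is regarded as $4$-edge-connected. The \emph{oddness} of a bridgeless cubic graph is the minimum number of odd circuits in a $2$-factor.

We need Sch\"onberger's theorem \cite{Schonberger}: every edge of a bridgeless cubic graph lies in a perfect matching.

\section{Connecting pentagons}

If one vertex, or three consecutive vertices, are deleted from a circuit of length five, then what remains has a perfect matching. This motivates the following definitions. The roots stand for the part of the graph which is already connected, and a marked edge stands for an edge passing through that part.

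\begin{definition}
A \emph{network} is a connected bridgeless graph $H$ together with the following data:
\begin{itemize}
\item a vertex $z$ of degree $3$ and an edge $e$ incident with $z$; the other two edges at $z$ are called \emph{free};
\item a partition of the remaining vertices into \emph{roots}, of degree $3$, and \emph{pentagons}, of degree $5$, with a cyclic order of the half-edges at each pentagon;
\item a set of \emph{marked} edges of $H-z$, which includes every edge of $H-z$ incident with a root.
\end{itemize}
We further require the following.
\begin{itemize}
\item[(N)] Every non-empty set $S$ of pentagons with $d(S)\le 3$ spans a marked edge.
\end{itemize}
\end{definition}

\begin{definition}
Let $H$ be a network and $X\subseteq E(H)$. A vertex other than $z$ is \emph{linked} if its component in $H-z-X$ contains a root or a marked edge. The set $X$ is a \emph{solution} if:
\begin{itemize}
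\item $e$ is the only edge of $X$ at $z$, and each root is incident with exactly one edge of $X$;
\item at each pentagon, $X$ uses either one half-edge or three consecutive half-edges;
\item every pentagon is linked.
\end{itemize}
\end{definition}

\subsection{Main result}

\begin{theorem}\label{thm:network}
Every network has a solution.
\end{theorem}

\begin{proof}
Let $H$ be a counterexample with the fewest edges, and write $V=V(H)$. By Sch\"onberger's theorem, $H$ has a pentagon. Whenever we construct a new network, surviving edges keep their marks unless they become incident with $z$, and all edges of the new graph which are incident with a root but not with $z$ are marked. A root joined to $z$ by two edges is called the \emph{twin} of $z$; there is at most one.

\claim{1} Let $S\subseteq V\setminus\{z\}$ be non-empty with $d(S)\le 3$. Then $S$ is a single root, or $S=V\setminus\{z\}$, or $S=V\setminus\{z,u\}$ where $u$ is the twin of $z$.

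\claimproof{1} Suppose not, and assume first that $d(S)=3$. Both $S$ and its complement span an edge. Contracting $S$ to a root gives a smaller network. Let $X_1$ be a solution of it, and let $h$ be the unique edge of $X_1$ in $\partial S$. Contracting $V\setminus S$ to a new vertex $z$, with $h$ in the role of $e$, gives another smaller network, with a solution $X_2$. Condition (N) is inherited in both cases.

Put $X=X_1\cup X_2$. Every vertex of $S$ is linked within $S$. A vertex outside $S$ is either linked outside $S$, or joined to $S$ by a path in $H-z-X$. So $X$ is a solution of $H$, a contradiction.

Now assume that $d(S)=2$. The complement of $S$ has even order and does not consist of $z$ and a root, so it spans at least three edges. Delete $S$ and join the two outer ends of $\partial S$ by a new edge $h$. Mark $h$ unless it is incident with $z$, in which case it takes the role of the edge it replaces. This gives a smaller network; let $X_1$ be a solution of it. We build a second network on $S$, a new vertex $z$ and a new root $u$.
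\begin{itemize}
\item If $h\in X_1$, attach one edge of $\partial S$ to $z$, in the role of $e$, and the other to $u$. Join $z$ and $u$ by two edges. Any solution contains both edges of $\partial S$, and $u$ is isolated once they and $z$ are deleted.
\item If $h\notin X_1$, note that $S$ spans a marked edge: this follows from (N) if $S$ has no root, and from $d(S)=2$ otherwise. Subdivide this edge by $u$, attach both edges of $\partial S$ to $z$, and add the edge $e=zu$. Any solution avoids $\partial S$ and both halves of the subdivided edge.
\end{itemize}
In either case we get a network with four more edges than $S$ spans, and hence with fewer edges than $H$. Its solution agrees with $X_1$ on $\partial S$ and links every vertex of $S$ within $S$. As before, the two solutions combine into a solution of $H$. \claimend

\claim{2} If a free edge joins $z$ to a root $u$, then $u$ is not adjacent to a root.

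\claimproof{2} Suppose that $u$ is adjacent to a root $v$. By Claim 1 and the existence of a pentagon, $u$ and $v$ are joined by only one edge, and they have no common neighbour which is a root. Let $u\gamma$ be the third edge at $u$, and let $v\beta$, $v\delta$ be the other edges at $v$. Since $H$ is bridgeless, at most one of $\beta,\gamma,\delta$ equals $z$, and we may assume that $\beta\neq z$.

Delete $u$ and $v$, and add a free edge $z\beta$ and an edge $\gamma\delta$. Mark $\gamma\delta$ unless it is incident with $z$, in which case it takes the role of the edge it replaces. Call the result $H'$.

Let $S\subseteq V(H')\setminus\{z\}$ be non-empty. Then $d_{H'}(S)=d_H(S)$ unless $\gamma,\delta\in S$. In that case $S$ spans the marked edge $\gamma\delta$, and $d_{H'}(S)=d_H(S)-2\ge 2$ by Claim 1. Hence $H'$ is a network, and it has a solution $X'$. If $\gamma\delta\in X'$, replace it by $u\gamma$ and $v\delta$; otherwise add $uv$ to $X'$. The result is a solution of $H$, a contradiction. \claimend

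We now choose a free edge $g$. If $z$ has a twin, let $g$ end at the twin. Otherwise let $g$ end at a pentagon if possible, and choose it arbitrarily if not. We define an auxiliary graph $H^*$, an edge $g^*$ of $H^*$ at $z$, and a \emph{base vertex} $o$.

\medskip\noindent\textbf{Case I: $g$ ends at a pentagon.} Here $z$ has no twin. Put $H^*=H$, $g^*=g$ and $o=z$.

\medskip\noindent\textbf{Case II: $g$ ends at a root $u$.} Either $u$ is the twin of $z$, and we write $e^*$ for the third edge at $z$; or $z$ has no twin, and the other free edge ends at a root $\alpha\ne u$. In both situations at most one edge joins $z$ to a pentagon. By Claim 2, some edge $e_0$ joins $u$ to a pentagon $p$, and the third edge $t=u\gamma$ at $u$ ends at a pentagon or at $z$. By Claim 1 there is no loop at $p$.

\claim{3} In Case II, the edges at $p$ can be labelled $e_0,e_1,e_2,e_3,e_4$, following the cyclic order or its reverse, so that:
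\begin{itemize}
\item[(i)] neither $e_2$ nor $e_4$ ends at $u$ or at $z$;
\item[(ii)] if $u$ is the twin of $z$, the edge $e^*$ does not end at $p$, and $e_2$ is unmarked, then no set $Q$ of pentagons with $p\notin Q$ satisfies $d(Q)=4$ and $e_4,e^*\in\partial Q$.
\end{itemize}

\claimproof{3} Reversing the order exchanges $e_1$ with $e_4$, and $e_2$ with $e_3$. So (i) can be achieved unless two of $e_1,\dots,e_4$ end in $\{u,z\}$. If two do, then $\gamma=p$ and $e=zp$. Hence $d(\{p,u,z\})=3$, and Claim 1 gives $V=\{p,u,z,\alpha\}$, with $p$ joined twice to $u$ and twice to $\alpha$. Some three consecutive edges at $p$ consist of $e$, an edge to $u$ and an edge to $\alpha$. They form a solution, a contradiction.

If $u$ is the twin and $e^*$ does not end at $p$, then both labellings satisfy (i). Suppose that both violate (ii). Fix one of them. Then $e_2$ is unmarked, and there are sets $Q,Q'$ of pentagons avoiding $p$ such that $d(Q)=d(Q')=4$, $\{e_4,e^*\}\subseteq\partial Q$ and $\{e_1,e^*\}\subseteq\partial Q'$. Both sets contain an end of $e^*$, so submodularity and Claim 1 give $d(Q\cup Q')=4$.

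Let $j\in\{2,3\}$ be the number of edges from $p$ to $Q\cup Q'$. The set $Y=V\setminus(Q\cup Q'\cup\{p,u,z\})$ has $d(Y)=(3-j)+(4-j)$. Since $H$ is bridgeless, $j=2$ and $d(Y)=3$. So $Y$ is a single root by Claim 1. But $e_2$ ends in $Y$, and is therefore marked, a contradiction. \claimend

In Case II, we obtain $H^*$ as follows.
\begin{itemize}
\item Delete the edges $g$ and $e_0$, and replace $p$ and $u$ by two adjacent new vertices $o$ and $o'$.
\item Attach $e_1$ and $e_3$ to $o$ in place of $p$.
\item Attach $e_4$ to $o'$ in place of $p$, and $t$ to $o'$ in place of $u$.
\item Attach $e_2$ to $z$ in place of $p$, and call this edge $g^*$.
\end{itemize}
In $H^*$ every edge, including $g^*$, keeps the mark it had in $H$, and no further edges are marked. Note that $|E(H^*)|=|E(H)|-1$. In Case I there is no vertex $o'$, and references to it are to be ignored.

A \emph{route} is a trail in $H^*$ which starts at $z$ with the edge $g^*$, whose internal vertices are distinct pentagons, and whose last edge is its only marked edge. The last vertex of a route is not $z$, but it may coincide with an internal vertex.

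\claim{4} A route exists.

\claimproof{4} If $g^*$ is marked, it is a route by itself. Otherwise $g^*$ ends at a pentagon. Let $D$ be the set of pentagons of $H^*$ which can be reached from it along unmarked edges between pentagons. If some marked edge is incident with $D$, we are done, so suppose not. By (N), $d_H(D)\ge4$.

In Case I every edge leaving $D$ ends at $z$, which is impossible. In Case II every edge leaving $D$ in $H$ ends at $p$ or at $z$, and at most one ends at $z$. So at least three end at $p$. Then $D\cup\{p\}$ spans no marked edge and is left by at most three edges, contrary to (N). \claimend

For a route $P$, put $\Gamma_P=H^*-E(P)$.

\claim{5} There is no route $P$ for which $\Gamma_P$ is connected and bridgeless.

\claimproof{5} Suppose that $P$ is such a route, and let $y$ be its last vertex. Let $H'$ be obtained from $\Gamma_P$ by adding a free edge $zy$. The internal vertices of $P$ now have degree $3$, and we declare them to be roots. In Case II, $o$ and $o'$ are also declared to be roots.

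The graph $H'$ is connected and bridgeless. A set of pentagons of $H'$ is left by as many edges in $H'$ as in $H$, and it spans the same marked edges. So $H'$ is a network. It has fewer edges than $H$, since in Case I the route has at least two edges. Let $X'$ be a solution of $H'$.

In Case I, put $X=X'$. In Case II, define $X$ by the following table, which lists all the possibilities at $o$ and $o'$.
\[
\begin{array}{l|l|l}
\text{edges of $X'$ at $o,o'$} & X & \text{edges of $X$ at $p$}\\ \hline
oo' & (X'\setminus\{oo'\})\cup\{e_0\} & e_0\\
e_1,t \ \text{ or }\ e_3,t & X' & e_1\ \text{ or }\ e_3\\
e_1,e_4 & X'\cup\{e_0\} & e_4,e_0,e_1\\
e_3,e_4 & X'\cup\{e_0\} & e_3,e_4,e_0
\end{array}
\]
The table refers to half-edges, so it also applies when $t$ coincides with $e_1$ or $e_3$. In every line, $u$ is incident with exactly one edge of $X$. Each internal vertex of $P$ uses exactly one half-edge of $X$. Thus $X$ satisfies the first two conditions for a solution.

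The set $X$ contains no edge of $P$, and the last edge of $P$ is marked in $H$. Hence the internal vertices of $P$ are linked in $H$, and so is $p$ in Case II, through $e_2$. Any other pentagon is joined in $H'-z-X'$ to an old root, to an old marked edge not in $X$, or to a new root. Follow such a path until this first happens. In $H$, it leads to an old root, an old marked edge, an internal vertex of $P$, or one of $p$ and $u$. So every pentagon is linked, and $X$ is a solution of $H$, a contradiction. \claimend

It remains to contradict Claim 5. For a route $P$, let $Z(P)$ consist of $o$ and all vertices joined to $o$ by two edge-disjoint paths in $\Gamma_P$. Let $Z$ be such a set of maximum size. By Claim 5, $Z\neq V(H^*)$. Every edge of $\Gamma_P$ leaving $Z(P)$ is a bridge of $\Gamma_P$.

Suppose that for some route $P$ with $Z(P)=Z$, an edge $f$ of $\Gamma_P$ leaves $Z$. Fix such an $f$. Among the routes $P$ with $Z(P)=Z$ and $f\notin E(P)$, choose one for which the vertex set $O$ of the component of $\Gamma_P-f$ containing $o$ is largest. If there is no such edge $f$, choose any $P$ with $Z(P)=Z$, put $O=Z$, and ignore references to $f$.

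Let $S=V(H^*)\setminus O$. Then $S\ne\emptyset$, and every edge of $\partial S$ other than $f$ lies on $P$. The choice of $P$ has the following consequence.
\begin{itemize}
\item[($*$)] There is no route $P'$ which omits an edge of $E(P)\cap\partial S$ and all of whose edges either lie on $P$ or are spanned by $S$.
\end{itemize}
Indeed, $\Gamma_{P'}$ would contain every edge of $\Gamma_P$ incident with $O$, and one more edge leaving $O$. We would have $Z(P')=Z$ by maximality. Then either $O$ could be enlarged or, if $f$ was undefined, an edge of $\Gamma_{P'}$ would leave $Z$.

A \emph{piece} is the vertex set of a component of $H^*[S\setminus\{z,o'\}]$. A piece $Q$ is left by the same number of edges in $H$ as in $H^*$. An edge leaving $Q$ is \emph{used} if it is $g^*$ or belongs to $E(P)\cap\partial S$, and it is \emph{spare} otherwise. Thus a spare edge is $f$, or an edge from $Q$ to a vertex of $S\cap\{z,o'\}$ other than $g^*$. Call $Q$ \emph{plain} if it consists of pentagons and no marked edge joins a vertex of $Q$ to a vertex of $S$.

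\claim{6} A plain piece has at most two used edges. A piece which is not plain has at most one used edge, and if it has one, then no later edge of $P$ lies in $\partial S$.

\claimproof{6} We may assume that $P$ meets the piece $Q$. It first arrives along a used edge, at a vertex $a$. If this is the last edge of $P$, there is nothing to prove. So let $a$ be an internal vertex of $P$.

If $Q$ is not plain, then some path in $Q$ leads from $a$, through pentagons and unmarked edges, to a marked edge spanned by $S$. Follow $P$ up to $a$, then this path, and then this edge. We obtain a route, so by ($*$) no edge of $P$ after $a$ lies in $\partial S$.

Suppose that $Q$ is plain and has at least three used edges, and let $h$ be the last of them on $P$. Either $P$ leaves $Q$ along $h$ and never returns, or it enters $Q$ along $h$. In the latter case $h$ is the last edge of $P$, because $P$ can neither leave $Q$ again nor end with an edge spanned by $S$. Follow $P$ up to $a$, then a path in $Q$ to the end of $h$, and then $h$. In the former case, continue along the rest of $P$. This is a route omitting the second used edge of $Q$, contrary to ($*$). \claimend

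By (N), a plain piece is left by at least four edges. By Claim 1, any other piece is left by at least three edges: in Case I there is no twin, and in Case II the piece avoids $p$. Hence Claim 6 gives the following.
\begin{itemize}
\item[($**$)] Every piece has at least two spare edges.
\end{itemize}

In Case I we have $z=o\notin S$. So there is a piece, and $f$ is its only possible spare edge, contradicting ($**$). We are therefore in Case II. The two edges at $z$ other than $g^*$ belong to $\Gamma_P$, and so does $oo'$. We distinguish four possibilities.

\smallskip
\textbf{(a) $o'\notin S$.} Since $S\neq\{z\}$, there is a piece. By ($**$), $z\in S$. Both edges of $\Gamma_P$ at $z$ end in pieces, for otherwise one of them is $f$ and only one spare edge is available. In particular, $u$ is not the twin of $z$. There are at most three spare edges, so there is exactly one piece $Q$. It contains the root $\alpha$, and so it has at most one used edge. In $H$, the set $Q\cup\{z\}$ is left only by $g$, $f$ and this used edge, and its complement contains $p$. As $z$ has no twin, this contradicts Claim 1.

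\smallskip
In the remaining cases $o'\in S$. Then $f=oo'$, and no other edge of $\Gamma_P$ leaves $S$. In particular $\gamma\ne p$, since otherwise $t$ would be a second edge of $\Gamma_P$ joining $o$ and $o'$. The only possible spare edges are $e_4$, $t$ and the two edges of $\Gamma_P$ at $z$.

\smallskip
\textbf{(b) $\gamma$ is a pentagon in $S$.} The piece $Q$ containing $\gamma$ is not plain, since $t$ is marked. By Claim 1 it is left by at least four edges, so at least three of them are spare. Hence $z\in S$, and by ($**$) there is no other piece. In $H$, the set $Q\cup\{z,u\}$ is left only by $e_0$, $e_4$ and at most one used edge. Its complement contains $p$, contradicting Claim 1.

\smallskip
\textbf{(c) $\gamma$ is a pentagon outside $S$.} Then $t\in\partial S$, so $t$ is the last edge of $P$. Hence $e_4$ belongs to $\Gamma_P$, and by Claim 3(i) it ends in a piece. By ($**$), $z\in S$, and so $\alpha\in S$. The piece containing $\alpha$ is not plain. By Claim 6 it has no used edge, since $t\in\partial S$ would come later on $P$. It is therefore left by exactly three edges, namely $e_4$ and two edges to $z$. By Claim 1 this piece is $\{\alpha\}$. So $\alpha$ is the twin of $z$, a contradiction.

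\smallskip
\textbf{(d) $\gamma=z$.} Now $u$ is the twin of $z$. The edge $t$ belongs to $\Gamma_P$, so $z\in S$. The edge $e^*$ does not leave $S$, and by Claim 3(i) it does not end at $o'$. So it ends in a piece $Q$. By ($**$), the spare edges of $Q$ are precisely $e_4$ and $e^*$. In $H$, the set $Q\cup\{z,u\}$ is left only by $e_0$, $e_4$ and the used edges of $Q$. By Claims 1 and 6, there are exactly two used edges and $Q$ is plain. Thus $Q$ is a set of pentagons with $d(Q)=4$ and $e_4,e^*\in\partial Q$. Also $P$ has more than one edge, so $e_2$ is unmarked. This contradicts Claim 3(ii), and completes the proof.
\end{proof}

\subsection{Back to cubic graphs}

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
Let $C_0$ be the exceptional circuit of $F$, or any circuit of $F$ if there is no exception, and let $h\in N$. Contract every other circuit to a pentagon, with the natural cyclic order, and declare the vertices of $C_0$ to be roots. The resulting graph is connected and bridgeless, and every non-empty set of pentagons is left by at least four edges. Modify it in one of two ways.
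\begin{itemize}
\item To obtain $h=ab\in M$, replace $h$ by a path $azub$, where $u$ is a new root. Double the edge $zu$, and put $e=az$.
\item To obtain $h\notin M$, subdivide $h$ by $z$, subdivide an edge of $C_0$ by a new root $u$, and add the edge $e=zu$.
\end{itemize}
Mark exactly those edges which are incident with a root but not with $z$. We get a network, and by Theorem~\ref{thm:network} it has a solution $X$.

In the first case $X$ contains $az$ and $ub$, and we replace them by $h$. In the second case $X$ avoids the two subdivided edges, and we discard $e$. The resulting set extends, by edges of the contracted circuits, to a perfect matching $M$ of $G$.

Every pentagon is linked. In the first case $u$ is isolated in $H-z-X$, and in the second case $u$ lies on $C_0$. So every circuit of $F$ is joined to $C_0$ in $G-(M\cap N)$, and this graph is connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
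We use induction on the order of $G$, which we may assume to be connected. The hypothesis says that every odd edge-cut contained in $N$ has size at least five. Let $h\in N$ be the prescribed edge.

Suppose first that $N$ contains a $2$-edge-cut. Delete it, and on each side join the two vertices of degree two by a new edge, which we add to $N$. The two resulting graphs $G_1$ and $G_2$ satisfy the hypothesis, since an edge-cut of $G_i$ contained in its matching extends to an edge-cut of $G$ of the same size contained in $N$. Apply induction first to a side containing $h$; if $h$ lies in the cut, it is represented by the new edge. Then apply induction to the other side, prescribing its new edge so that the two new edges are both used or both avoided. The two matchings $M_1$ and $M_2$ combine into a perfect matching $M$ of $G$.

If the new edges are used, the components of $G-(M\cap N)$ have the same vertex sets as the corresponding components in $G_1$ and $G_2$. If they are avoided, each lies on a circuit of $G_i-M_i$. So deleting it disconnects nothing, and two components of even order are merged. In both cases all components have even order.

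We may therefore assume that $G/F$ is $4$-edge-connected. If all circuits of $F$ but at most one have length five, Theorem~\ref{thm:connected} applies. Otherwise $F$ has at least two circuits, and one of them is a chordless circuit $C=v_1v_2v_3v_4$. Let $v_iw_i\in N$ and $G_0=G-V(C)$. Put
\[
G'=G_0+\{w_1w_2,w_3w_4\},\qquad G''=G_0+\{w_2w_3,w_4w_1\},
\]
and add the new edges to $N$.

We claim that $G'$ or $G''$ satisfies the hypothesis. This is a case of Zhang's splitting lemma \cite{Zhang}, but the proof is short. Let $S$ be a union of circuits of $F-V(C)$ such that $|S|$ is odd and $d_{G'}(S)\le3$. Both $S$ and $V(G_0)\setminus S$ span a new edge, since otherwise one of them would define an odd edge-cut of $G$ of size at most three inside $N$. So we may assume that $w_1,w_2\in S$ and $w_3,w_4\notin S$, and we have $d_{G_0}(S)\le3$.

If $G''$ also fails, we likewise find $T$ with $w_2,w_3\in T$, $w_4,w_1\notin T$ and $d_{G_0}(T)\le3$. Each of the four parts into which $S$ and $T$ divide $V(G_0)$ contains exactly one $w_i$, and two opposite parts have odd order. The sizes of their edge-cuts in $G$ add up to at most $3+3+2=8$, although each is at least five. This proves the claim.

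By symmetry, assume that $G'$ satisfies the hypothesis. Let $M'$ be given by induction, where $h$ is represented by a new edge if it is incident with $C$. If $w_1w_2\in M'$, replace it by $v_1w_1$ and $v_2w_2$; otherwise add $v_1v_2$. Treat $w_3w_4$ in the same way. We obtain a perfect matching $M$ of $G$. If $M\cap N$ contained an odd edge-cut $\partial S$, then $S\setminus V(C)$ would have odd order, and its edge-cut in $G'$ would lie in $M'\cap N$. This is a contradiction.
\end{proof}

The equivalence proved in \cite{MS05} now gives the following.

\begin{corollary}
Every cubic graph satisfying the hypothesis of Theorem~\ref{thm:odd} can be coloured with five lines of the Fano plane.
\end{corollary}

\section{The scope of the result}

We first show that Theorems~\ref{thm:connected} and~\ref{thm:odd} apply to graphs which are far from being $3$-edge-colourable. The construction is an instance of superposition \cite{Kochol}.

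\begin{proposition}\label{prop:examples}
There are cubic graphs $G$ of arbitrarily large oddness having a $2$-factor $F$ of circuits of length five such that $G/F$ is $4$-edge-connected.
\end{proposition}

\begin{proof}
View the Petersen graph as two circuits of length five joined by five spokes, and let $U$ be obtained by cutting two spokes in half. Thus $U$ has two \emph{pairs} of dangling half-edges. Suppose that $U$ is properly coloured by the non-zero elements of $\mathbb Z_2^2$. Then the two pairs have the same sum. This sum is non-zero, as otherwise the Petersen graph would be $3$-edge-colourable.

Take a simple $3$-connected cubic graph on $k$ vertices, and replace every vertex by a copy of the Petersen graph with one vertex deleted. Call the result $K$; it is simple and $2$-connected. For each edge of $K$ take a copy of $U$, and assign one of its pairs to each end of the edge. At each vertex of $K$, join the six assigned half-edges into three \emph{links}, one between every two pairs. Let $G$ be the resulting graph, and let $F$ consist of the two circuits in each copy of $U$.

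Consider an edge-cut of $G/F$. The links form a $2$-factor of $G/F$, so the cut contains an even number of them. Say that an edge of $K$ is \emph{split} if its two circuits are on different sides. A split edge contributes three spokes to the cut.
\begin{itemize}
\item If no edge is split, then at least two vertices of $K$ are incident with edges from both sides, and each contributes two links.
\item If an edge is split and the cut contains a link, the cut has size at least five.
\item If an edge is split and the cut contains no link, then every vertex of $K$ is incident with an even number of split edges. So at least three edges are split.
\end{itemize}
Hence $G/F$ is $4$-edge-connected.

A $2$-factor of $G$ with $\omega$ odd circuits yields a colouring by non-zero elements of $\mathbb Z_2^2$ which is proper at all but $\omega$ vertices. Consider one of the $k$ nine-vertex subgraphs of $K$. If the colouring were proper on every copy of $U$ belonging to an edge incident with this subgraph, the sums of the pairs would give a $3$-edge-colouring of the Petersen graph. Each copy of $U$ is associated with at most two of the $k$ subgraphs, so $\omega\ge k/2$.
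\end{proof}

Finally, we show that long even circuits are all that separates Theorem~\ref{thm:odd} from the full conjecture.

\begin{proposition}\label{prop:equiv}
Conjecture~\ref{conj:MS} is equivalent to its restriction to bridgeless cubic graphs having a $2$-factor which meets every $3$-edge-cut and all of whose odd circuits have length five.
\end{proposition}

\begin{proof}
Every bridgeless cubic graph $G$ has a $2$-factor $F$ meeting every $3$-edge-cut; this follows from Edmonds' description of the perfect matching polytope \cite{Edmonds}, see also \cite{KS}. On each odd circuit of $F$ choose a vertex $v$, with neighbours $x_1,x_2$ on the circuit and third neighbour $x_3$. Replace $v$ by a copy of $K_{2,3}$ with parts $\{a,b\}$ and $\{t_1,t_2,t_3\}$, join $t_i$ to $x_i$, and lead the circuit along $x_1t_1at_3bt_2x_2$. Then replace $a$ by the Petersen graph with one vertex deleted. Do this so that the circuit passes through the four remaining vertices of one circuit of length five, and add the other circuit of length five to the $2$-factor.

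Call the resulting graph $G'$. Each odd circuit has become seven vertices longer, and hence even. It is joined by five edges to a new circuit of length five. An edge-cut of $G'$ avoiding the new $2$-factor either contains five such edges, or corresponds to an edge-cut of $G$ of the same size avoiding $F$. So $G'$ belongs to the restricted class.

Each gadget has $13$ vertices, and deleting $t_1,t_2,t_3$ from it leaves two components of odd order. Thus every perfect matching of $G'$ contains exactly one of the three edges leaving the gadget, and so induces a perfect matching of $G$. An odd edge-cut of $G$ lying in two induced matchings is also an odd edge-cut of $G'$ lying in the two original matchings. Hence the conjecture for $G'$ implies the conjecture for $G$.
\end{proof}

The proof of Theorem~\ref{thm:network} uses the length five in an essential way. After any two of its edges are discarded, a pentagon can be replaced by a single cubic vertex. The corresponding reduction of a long circuit may break it into several parts, and we do not know how to keep the graph bridgeless in that situation.

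\end{document}
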